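\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem*{thC}{Theorem C}
\newtheorem*{thE}{Theorem E}
\newtheorem*{thF}{Theorem F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{The Ramsey number of mixed-parity cycles\\ of arbitrary relative lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For each $k$, we find $R(C_n,C_{m_1},\dots,C_{m_k})$ for all but finitely many choices of an even length $n$ and odd lengths $m_1\geq\dots\geq m_k$. Let $h$ be the largest order of a $k$-coloured complete graph in which no colour $i$ contains an odd cycle of length at most $m_i$. We prove that
$$R(C_n,C_{m_1},\dots,C_{m_k})=\tfrac h2\max\{2n-2,\;m_1+\tfrac n2-2\}+1$$
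whenever the longest cycle has length at least $(20h)^{800}$. The other lengths are unrestricted. This extends a theorem of Ferguson, which concerns three long cycles with lengths in fixed proportion. The proof does not use the Regularity Lemma.
\end{abstract}

We write $R(G_0,\dots,G_k)$ for the least $N$ such that, however the edges of $K_N$ are coloured with $0,\dots,k$, some colour $i$ contains a copy of $G_i$. Our subject is the case of cycles, at most one of which is even. Colour $0$ will be called \emph{red}.

For $k$ odd cycles of the same length $m>3$, a conjecture attributed to Bondy and Erd\H{o}s~\cite{BE} states that
$$R(C_m,\dots,C_m)=2^{k-1}(m-1)+1.$$
For $k=3$, \L uczak~\cite{Luc} proved this asymptotically, and Kohayakawa, Simonovits and Skokan~\cite{KSS} proved it for large $m$. Jenssen and Skokan~\cite{JS} then proved it for every $k$ and large $m$, by an argument which gives no effective bound on $m$. Day and Johnson~\cite{DJ} showed that it fails when $k$ is large in terms of $m$.

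For three long cycles of mixed parity, the asymptotic answer is due to Figaj and \L uczak~\cite{FL}. Ferguson~\cite{F12,F3} made it exact. His result for one even cycle is as follows.

\begin{thC}[\cite{F3}]
Fix $\alpha_1,\alpha_2,\alpha_3>0$ and let $x$ be sufficiently large in terms of them. Let $n$ be the largest even integer not exceeding $\alpha_1x$, and let $m,\ell$ be the largest odd integers not exceeding $\alpha_2x,\alpha_3x$. Then
$$R(C_n,C_m,C_\ell)=\max\{4n-3,\;n+2m-3,\;n+2\ell-3\}.$$
\end{thC}

At the opposite extreme, one cycle is long and the rest are fixed. Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} studied this for three and four colours, and Allen, Brightwell and Skokan~\cite{ABS} for any number. In particular, the latter proved that, for fixed odd $m_i>2^{k+1-i}$ and large $n$,
$$R(C_n,C_{m_1},\dots,C_{m_k})=2^k(n-1)+1.$$
The ranges in between, such as $R(C_n,C_m,C_3)$ with $n$ and $m$ comparable, are covered by neither type of result. Nor are long cycles of mixed parity in more than three colours, a problem raised in~\cite{JS}.

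We treat all these ranges together, for one even cycle and any number of odd ones. Given odd $m_1,\dots,m_k\geq3$, a \emph{template} is a complete graph, edge-coloured with $1,\dots,k$, in which no colour $i$ contains an odd cycle of length at most $m_i$. Let $h(m_1,\dots,m_k)$ be the largest order of a template. This is one less than the homomorphism Ramsey number used in~\cite{ABS}. We read $C_2$ as a single edge, so that $n=2$ means that red is not used.

\begin{thE}
Let $k\geq1$, let $n\geq2$ be even, let $m_1\geq\dots\geq m_k\geq3$ be odd and let $h=h(m_1,\dots,m_k)$. If $\max\{n,m_1\}\geq(20h)^{800}$, then
$$R(C_n,C_{m_1},\dots,C_{m_k})=\tfrac h2\max\{2n-2,\;m_1+\tfrac n2-2\}+1.$$
\end{thE}

A template has no monochromatic triangle, so $h<3\cdot k!$ by the classical bound. Thus, for each $k$, only finitely many lists of lengths are excluded. The values of $h$ found in Section~\ref{s:low} give the following special cases.
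\begin{itemize}
\item[(i)] The formula of Theorem C holds for all even $n\geq4$ and odd $m,\ell\geq3$ with $\max\{n,m,\ell\}\geq10^{1600}$, except when $m=\ell=3$, where the value is $5n-4$.
\item[(ii)] If $m_i>2^{k+1-i}$ for every $i$ and $\max\{n,m_1\}\geq(20\cdot2^k)^{800}$, then
$$R(C_n,C_{m_1},\dots,C_{m_k})=\max\{2^k(n-1),\;2^{k-1}(m_1+\tfrac n2-2)\}+1.$$
With $n=2$, this includes the formula of Jenssen and Skokan, with an explicit threshold.
\end{itemize}

\section{Lower bounds}\label{s:low}

From now on, we put
$$m=\max\{m_1,\tfrac32n\},\qquad r=m+\tfrac n2-2=\max\{2n-2,\;m_1+\tfrac n2-2\}.$$
We also put $h'=h(m_2,\dots,m_k)$, with $h'=1$ if $k=1$.

\begin{lemma}\label{l:h}
We have $h\geq2h'$, with equality if $m_1>2h'$.
\end{lemma}

\begin{proof}
Two templates in colours $2,\dots,k$, joined completely in colour $1$, form a template. Conversely, in a template on $2h'+1\leq m_1$ vertices, colour $1$ would be bipartite. One side would be a template in the other colours on more than $h'$ vertices.
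\end{proof}

Hence $h\geq2^k$, with equality if $m_i>2^{k+1-i}$ for all $i$. For $k=2$, this leaves only $h(3,3)=R(C_3,C_3)-1=5$.

Suppose that we replace each vertex of a template by a set, colouring the edges between sets as in the template. These edges contain no odd cycle of colour $i$ and length at most $m_i$, since a closed walk of odd length contains an odd cycle. We use this to extend the standard colourings described in~\cite{F3}.

If $m_1\leq\frac32n$, replace each vertex of a largest template by a red $K_{n-1}$. This gives $hr/2$ vertices and no forbidden cycle.

If $m_1>\frac32n$, then $m_1\geq(20h)^{800}>2h'$, so $h=2h'$. Take a $K_{m_1-1}$ of colour $1$ and add $n/2-1$ vertices, all of whose edges are red. This graph has $r$ vertices. It has no red $C_n$, as $n/2-1$ vertices meet all its red edges. Substitute it for each vertex of a largest template in colours $2,\dots,k$. Again we obtain $hr/2$ vertices and no forbidden cycle.

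This proves the lower bound in Theorem E, and shows that $hr/2$ is an integer.

\section{Key steps in the proof}

Consider a colouring of the complete graph on $hr/2+1$ vertices with no forbidden cycle. After a few edges are deleted, each monochromatic component is of one of two kinds (Lemma~\ref{l:dec}). Either each of its edges can be replaced by a path of any relevant odd length, or it has a small fractional vertex cover. We call components of the second kind \emph{pieces}. This division applies to short and long cycles alike.

Give a vertex the value $2^\omega$ if it lies in $\omega$ pieces that are not red. A clique whose edges all come from components of the first kind has total value at most $h$, since it can be expanded into a template. The values $2^\omega$ correspond to the subcubes in the decomposition of Jenssen and Skokan~\cite{JS}, which builds on~\cite{LSS}.

Our stability result, Theorem F, shows that a set which is nearly as large as this restriction allows contains an almost monochromatic clique, called a \emph{core}. Applying it repeatedly gives cores of total value $h$. A second use of templates then assigns every vertex to a core. Finally, much as in~\cite{F3}, Hamiltonicity results bound exactly the number of vertices assigned to each core.

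\section{Cycles, elastic edges and covers}

In this section, $1/\eps\geq100$ is an integer.

\begin{definition}
An edge $uv$ of a graph $G$ is \emph{$L$-elastic} if, for every odd $j\leq L$ and every set $F$ of at most $1/\eps$ other vertices, $G-F$ contains a $u$--$v$ path of length $j$.

A \emph{cover} of a graph $K$ is a function $w:V(K)\to\{0,1,2\}$ with $w(u)+w(v)\geq2$ for every edge $uv$. Its \emph{weight} is $\sum_vw(v)$.
\end{definition}

The next lemma is a dual form of \L uczak's connected-matching principle~\cite{Luc} (see also~\cite{Let}), with polynomial bounds. In place of regularity, it uses dependent random choice (see~\cite{FS}) and a reservoir in the sense of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

\begin{lemma}\label{l:dec}
Let $G$ be a graph on $N\geq\eps^{-40}$ vertices and let $L\geq1$. We can delete at most $10\eps N^2$ edges so that each remaining component either has a cover of weight at most $L+4\eps N$ or has all its edges $L$-elastic in $G$.
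\end{lemma}

\begin{proof}
Let $\lambda=\eps^4N$.

\emph{Step 1: paths of length three.} Repeatedly delete any edge whose ends are not joined, in the current graph, by at least $\lambda$ internally disjoint paths of length three. Call the final graph $G'$.

When an edge is deleted, fewer than $2\lambda$ vertices meet the interiors of all such paths, so the edge lies in at most $4\lambda N$ four-cycles. Counting each four-cycle at its first deleted edge, we see that the graph of the $e_0$ deleted edges has at most $2\eps^4N^4$ four-cycles. It therefore has at most $16\eps^4N^4+2N^3$ closed walks of length four. It has at least $(2e_0/N)^4$ such walks, so $e_0\leq2\eps N^2$.

\emph{Step 2: short connections.} Working in $G'$, we choose disjoint \emph{clusters} one at a time. Let $U$ be the set of vertices not yet in a cluster, and suppose that their degrees sum to at least $4\eps N^2$. Call an ordered pair of vertices \emph{bad} if it has fewer than $\eps^2N$ common neighbours. Let $X$ be the neighbourhood in $U$ of a uniformly random vertex, and let $\beta$ count the bad pairs in $X$. Then
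$$\mathbb E(|X|^2-8\beta)\geq16\eps^2N^2-8\eps^2N^2.$$
So some choice has $|X|\geq2\eps N$ and $\beta\leq|X|^2/8$. The next cluster consists of those vertices of $X$ with at most $|X|/4$ bad partners in $X$; there are at least $\eps N$ of them. For any two of them, at least $\eps N$ vertices form a bad pair with neither. Hence we can greedily join them by at least $\lambda$ internally disjoint paths of length four.

The process ends with at most $1/\eps$ clusters and at most $4\eps N^2$ edges meeting $U$. Define a graph $\Gamma$ on the clusters, with loops allowed, by joining two clusters if $G'$ has a matching of at least $\lambda$ edges between them. At most $2\lambda N/\eps^2=2\eps^2N^2$ edges of $G'$ correspond to non-edges of $\Gamma$.

We now have a family of at least $\lambda$ paths for each edge of $G'$ and for each pair in a cluster, and a family of at least $\lambda$ edges for each edge of $\Gamma$. Put each vertex in a set $S$ independently with probability $\eps$. By Chernoff's inequality, we may fix $S$ so that $|S|\leq2\eps N$ and each family has at least $\eps^7N/2$ members in $S$. For a path, we require only that its interior lies in $S$.

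Form $G''$ from $G'$ by deleting the edges which meet $U\cup S$ or correspond to non-edges of $\Gamma$. So far, at most $9\eps N^2$ edges have been deleted. We have the following property.
\begin{itemize}
\item[($*$)] If distinct vertices $x,y$ are joined by a walk in $G''$, then $G'$ has an $x$--$y$ path of the same parity and of length less than $10/\eps$, whose interior lies in $S$ and avoids any prescribed set of at most $\eps^8N$ vertices.
\end{itemize}
Indeed, the walk projects to $\Gamma$, where a shortest walk with the same ends and parity has length $p<2/\eps$. Represent its steps by disjoint edges in $S$, and link these to each other and to $x,y$ by $p+1$ paths of length four. All choices can be made greedily, and the resulting length is $5p+4$.

\emph{Step 3: covers.} Let $K$ be a component of $G''$ and let $D=\eps N$. Form a network with two copies $v^+,v^-$ of each vertex $v$ of $K$. It has arcs of capacity $D$ from the source to each $v^+$ and from each $v^-$ to the sink. For each edge $uv$, it has arcs $u^+v^-$ and $v^+u^-$ of capacity $1$. Let $\phi\leq D|K|$ be the maximum value of a flow.

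Suppose that $\phi\leq D(L+4\eps N)$, and take a minimum cut. Delete the at most $D|K|$ edges having an arc in the cut. Let $w(v)$ count the arcs of the cut among the source arc at $v^+$ and the sink arc at $v^-$. Then $w$ is a cover of what remains of $K$, of weight at most $\phi/D$. Over all components, this deletes at most $\eps N^2$ further edges.

It remains to show that, if $\phi>D(L+4\eps N)$, then every edge of $K$ is $L$-elastic.

\emph{Step 4: few long paths.} Let $f(uv)\in[0,1]$ be the average of a maximum flow over the two arcs of $uv$, and let $d(v)=\sum_uf(uv)\leq D$. Then $\sum_vd(v)=\phi$. Repeatedly discard vertices with $d(v)<\eps D$, updating $d$ each time. Afterwards,
$$L+2\eps N\leq\sigma:=\sum_vd(v)/D\leq N.$$

Let $s=\eps^{-12}$. Form disjoint random sets $V_1,\dots,V_s$ by placing each remaining vertex $v$, independently, in $V_j$ with probability $d(v)/(sD)$ for each $j$. Thus $\mathbb E|V_j|=\sigma/s$. Give each edge the weight
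$$g(uv)=\frac{sDf(uv)}{d(u)d(v)}\leq\frac{s}{\eps^3N}\leq\eps^{24}.$$
Given that $v\in V_j$, the weight from $v$ to $V_{j+1}$ is a sum of independent terms, with mean $1$ and variance at most $\eps^{24}$. Its expected excess over $1$ is therefore at most $\eps^{12}$. The same holds for $V_{j-1}$.

Removing these excesses leaves a fractional matching between $V_j$ and $V_{j+1}$ of expected size at least $(1-2\eps^{12})\sigma/s$. As this graph is bipartite, it has a matching at least as large. The union of these $s-1$ matchings splits $\bigcup_jV_j$ into disjoint paths, say $p$ paths with $e$ edges in total. We have $\mathbb Ee\geq\sigma-3\eps^{12}N$ and $\mathbb Ep=\sigma-\mathbb Ee\leq3\eps^{12}N$. Hence some outcome has $e-\eps^{-10}p\geq L+\eps N$. For this outcome, $e\geq L+\eps N$ and $p\leq\eps^{10}N$.

\emph{Step 5: exact lengths.} Let $uv$ be an edge of $K$, and let $j$ and $F$ be as in the definition of elasticity. Removing $F\cup\{u,v\}$ from our paths leaves at most $2\eps^{10}N$ paths with at least $L$ edges in total. Starting at $u$, link them using ($*$) into one path $Q$ avoiding $F\cup\{v\}$. For each vertex $x$ of $Q$ in $K$, there is a $u$--$x$ walk in $K$ with the same parity as the segment $uQx$.

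If $j\geq10/\eps$, let $x$ be the last such vertex for which $uQx$ has length at most $j-10/\eps$. Apply ($*$) to the walk which returns from $x$ to $u$ and then takes the edge $uv$. This extends $uQx$ to a $u$--$v$ path in $G'$ of odd length between $j-20/\eps$ and $j$. If $j<10/\eps$, the edge $uv$ is itself such a path.

Now repeatedly replace an edge of the path by a path of length three in $G'$ through unused vertices of $S\setminus F$, until the length is $j$. Throughout this step, at most $(2\eps^{10}N+4)\cdot10/\eps\leq\eps^8N$ vertices of $S$ have to be avoided, so every choice is possible.
\end{proof}

\section{Definitions and notation}

The following definition records what Lemma~\ref{l:dec} provides when applied to every colour.

\begin{definition}
Let $b\geq\frac32a\geq0$ and $\delta\geq1$. Put $c_0=a$ and $c_1=\dots=c_k=b$. An \emph{$(a,b,\delta)$-system} on a finite set $V$ consists of a graph $J$, a graph $H$ edge-coloured with $0,\dots,k$ and, for each colour $i$, a family of disjoint subsets of $V$, called \emph{$i$-pieces}, whose vertices carry weights $w_i(v)\in\{0,1,2\}$. We require that
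\begin{itemize}
\item[(S1)] every closed neighbourhood in $J$ has at most $\delta$ vertices;
\item[(S2)] every edge $uv$ of $H$ of colour $i$ lies in an $i$-piece and has $w_i(u)+w_i(v)\geq2$;
\item[(S3)] every $i$-piece has total weight at most $c_i$;
\item[(S4)] the red pieces partition $V$ and, if $a=0$, then $V$ is the only red piece.
\end{itemize}
\end{definition}

Let $\Omega(v)$ be the set of colours $i\geq1$ for which $v$ lies in an $i$-piece. Put $\omega(v)=|\Omega(v)|$ and $\mu(v)=2^{\omega(v)}$. A set is \emph{independent} if it spans no edge of $H\cup J$. We write $\alpha(W)$ for the maximum of $\sum_{v\in I}\mu(v)$ over independent sets $I\subseteq W$. The closed neighbourhood of $v$ in $H\cup J$ is $N[v]$, and $N_H[X]$ consists of $X$ and all its neighbours in $H$.

Let $\rho=b/2+a/4$. Since $b\geq\frac32a$, we have
\begin{equation}\label{e:rho}
a\leq\rho,\qquad b\geq\tfrac32\rho,\qquad a+\tfrac12b\leq\tfrac74\rho,\qquad a+\omega b\leq2\omega\rho\quad(\omega\geq2).
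\end{equation}

\section{Stability result}

\begin{definition}
Let $X\subseteq V$, and suppose that either $i=0$ and $\Omega(v)=\emptyset$ for all $v\in X$, or $i\geq1$ and $\Omega(v)=\{i\}$ for all $v\in X$. Write $\mu_X\in\{1,2\}$ for the common value of $\mu$ on $X$. We call $X$ a \emph{core of colour $i$} if
\begin{itemize}
\item[(C1)] $|X|\geq0.99\max\{c_i,\rho\}$;
\item[(C2)] every pair in $X$ is an edge of $J$ or an edge of $H$ of colour $i$;
\item[(C3)] $|N_H[X]|\leq\mu_X\rho$.
\end{itemize}
\end{definition}

The following result is proved in Section~\ref{s:stab}.

\begin{thF}
Consider an $(a,b,\delta)$-system. Suppose that $\delta\leq\eta\leq\rho/(1000k^2)$, and that either $a=0$ or $a\geq100k^2\eta$. Then every non-empty set $W\subseteq V$ satisfying
\begin{equation}\label{e:full}
|W|\geq\alpha(W)(\rho+\delta)-\eta
\end{equation}
contains a core.
\end{thF}

\section{Tools}

We need two classical results and one consequence of them.

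\begin{theorem}[P\'osa~\cite{Posa}]\label{t:posa}
A graph on $p\geq3$ vertices with degrees $d_1\leq\dots\leq d_p$ is Hamiltonian if $d_j>j$ for all $j<p/2$.
\end{theorem}

\begin{theorem}[Bondy~\cite{Bondy}]\label{t:bondy}
A Hamiltonian graph with $p$ vertices and more than $p^2/4$ edges contains cycles of all lengths from $3$ to $p$.
\end{theorem}

\begin{lemma}\label{l:abs}
Let $\ell\geq3$ and let $G$ be a graph with no $C_\ell$. Suppose that $|X|\geq0.99\ell$ and that $G[X]$ has minimum degree at least $0.99|X|$. Then at most $\ell-1$ vertices of $G$ have at least $|X|/10$ neighbours in $X$.
\end{lemma}

\begin{proof}
Otherwise, use such vertices to extend $X$ to a set of size $p=\max\{\ell,|X|\}$. In the graph induced on this set, at least $0.99p$ vertices have degree at least $0.98p$, and the rest have degree at least $0.09p$. Theorems~\ref{t:posa} and~\ref{t:bondy} give a $C_\ell$.
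\end{proof}

\section{Proof of the stability result}\label{s:stab}

Let $P$ be a minimal non-empty subset of $W$ satisfying (\ref{e:full}). All vertices considered below lie in $P$, until we come to verify (C3).

Let $B_i(v)$ be the set of $u\in P$, possibly including $v$, which share an $i$-piece with $v$ and have $w_i(u)+w_i(v)\geq2$. Let $B(v)=\bigcup_iB_i(v)$. By (S1) and (S2), all but at most $\delta$ vertices of $N[v]\cap P$ lie in $B(v)$.

\begin{claim}\label{c:min}
Every $v$ has $|B(v)|\geq\mu(v)\rho-\eta$. If $|B(v)|\leq\mu(v)\rho$, then $P\subseteq N[v]$ and $\alpha(P)=\mu(v)$.
\end{claim}

\begin{proof}
We may assume that $|B(v)|\leq\mu(v)\rho$. Removing $N[v]$ lowers $|P|$ by at most $\mu(v)(\rho+\delta)$ and lowers $\alpha(P)$ by at least $\mu(v)$. So (\ref{e:full}) is preserved, and minimality gives $P\subseteq N[v]$. Therefore
$$\mu(v)\rho\geq|B(v)|\geq|P|-\delta\geq\alpha(P)\rho-\eta.$$
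The claim follows, as $\alpha(P)\geq\mu(v)$ and $\eta<\rho$.
\end{proof}

For an $i$-piece $K$, let $x,y,z$ be the numbers of vertices of $K\cap P$ of weight $2,1,0$ respectively, so that $2x+y\leq c_i$. If $z>x$, call the vertices of weight $2$ the \emph{hubs} of $K$. Otherwise, $K$ has no hubs. We note two facts.
\begin{itemize}
\item[(B1)] If $w_i(v)=0$, then $|B_i(v)|\leq c_i/2$.
\item[(B2)] The union of the sets $B_i(v)$, over all non-hubs $v$ of $K$, has at most $c_i$ vertices.
\end{itemize}
For (B2), if $z\leq x$, then $|K\cap P|\leq c_i$. If $z>x$, the union contains only vertices of positive weight.

Let $U$ be the set of vertices which are hubs of some piece. For $v\notin U$, (B2) gives $|B(v)|\leq a+\omega(v)b$. By (\ref{e:rho}) and Claim~\ref{c:min}, it follows that $\omega(v)\leq2$. Moreover, if $\Omega(v)=\{i\}$, then $w_i(v)>0$, since otherwise $|B(v)|\leq a+b/2\leq\frac74\rho$. Thus $P\setminus U$ splits into three sets:
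\begin{itemize}
\item $A$, the vertices with $\omega=0$, or with $\omega=1$ and red weight $0$;
\item $T$, the vertices with $\omega=1$ and positive weight in both their pieces;
\item $Y$, the vertices with $\omega=2$.
\end{itemize}
The next three claims show that $A$ is not empty.

\begin{claim}\label{c:Y}
$|Y|\leq2k^2\eta$.
\end{claim}

\begin{proof}
Let $v\in Y$ have $\Omega(v)=\{i,j\}$. Then $a+2b-\eta\leq|B(v)|\leq a+2b=4\rho$. By (B2),
$$|B_i(v)|,|B_j(v)|\geq b-\eta,\qquad|B_i(v)\cap B_j(v)|\leq\eta.$$
In particular, $w_i(v),w_j(v)>0$ by (B1). As this holds throughout $Y$, every vertex of $Y$ sharing both these pieces with $v$ lies in $B_i(v)\cap B_j(v)$. There are therefore at most $\eta$ such vertices.

Also, Claim~\ref{c:min} gives $|P|\leq4\rho+\delta<3(b-\eta)$, so at most two pieces of each non-red colour meet $Y$. Hence $|Y|\leq4\binom k2\eta$.
\end{proof}

\begin{claim}\label{c:U}
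If $A=\emptyset$, then $|U|\leq2|Y|$.
\end{claim}

\begin{proof}
Every vertex with weight $0$ in some piece now lies in $U\cup Y$. For each $i$-piece $K$, charge $c_i/2$ to each hub of $K$ and $c_i$ to each other vertex of $K\cap(U\cup Y)$.

These charges sum to at least $\sum_{v\in K\cap(U\cup Y)}|B_i(v)|$. If $K$ has no hubs, this follows from (B2). Otherwise, (B2) deals with the vertices of weight $1$, and the others contribute
$$x(x+y+z)+zx\leq x(c_i-x)+2xz=\tfrac12c_ix+c_iz-(c_i-2x)(z-\tfrac12x)\leq\tfrac12c_ix+c_iz.$$

Let $s=\rho/8$. In each red piece, lower the charge of every hub by $s$ and raise that of every other vertex of $U\cup Y$ by $s$. The total does not decrease, since $z>x$ whenever there are hubs.

Consider the total charge of a vertex, writing $\omega,\mu$ for its parameters and recalling that $2\omega\leq\mu$. A hub of a red piece receives at most $a/2-s+\omega b\leq\mu\rho-s$. By (\ref{e:rho}), any other vertex of $U$ receives at most
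$$a+s+\tfrac12b+(\omega-1)b\leq2\omega\rho-s\leq\mu\rho-s.$$
A vertex of $Y$ receives $\mu\rho+s$. Comparing with Claim~\ref{c:min} gives $(s-\eta)|U|\leq(s+\eta)|Y|$, which suffices.
\end{proof}

\begin{claim}
$A\neq\emptyset$.
\end{claim}

\begin{proof}
Suppose otherwise. By Claims~\ref{c:Y} and~\ref{c:U},
\begin{equation}\label{e:T}
|T|\geq|P|-6k^2\eta>0.
\end{equation}
Vertices of $T$ have positive red weight, so $a>0$ and hence $a\geq100k^2\eta$.

Each vertex of $T$ lies in one red piece and one non-red piece. Let $M\subseteq T$ be a largest set in which no two vertices share a piece or are adjacent in $J$. Then $2\leq2|M|\leq\alpha(P)$. Call a piece \emph{used} if it meets $M$. Obtain $T'$ from $T$ by removing $M$ and its neighbours in $J$. By maximality, each vertex of $T'$ lies in a used piece.

For $v\in M$, let $R_v$ be the set of vertices of $T'$ whose only used piece is the red piece of $v$. Define $O_v$ in the same way for the non-red piece of $v$. An $i$-piece contains at most $c_i$ vertices of $T$, so $|R_v|\leq a$, $|O_v|\leq b$ and
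\begin{equation}\label{e:two}
|T'|\leq\sum_{v\in M}(b+|R_v|),\qquad|T'|\leq\sum_{v\in M}(a+|O_v|).
\end{equation}

Any $u\in R_v$ and $u'\in O_v$ are adjacent in $J$, as otherwise we could exchange $v$ for $u$ and $u'$ in $M$. So either one of $R_v,O_v$ is empty, or both have size at most $\delta$. In all cases, $\frac35|R_v|+\frac25|O_v|\leq\frac25b$. Combining the bounds in (\ref{e:two}) with coefficients $\frac35$ and $\frac25$ gives
$$|T'|\leq|M|(b+\tfrac25a)=|M|(2\rho-\tfrac1{10}a).$$
Therefore
$$|T|\leq|M|(2\rho+\delta)-\tfrac1{10}a\leq\alpha(P)(\rho+\delta)-10k^2\eta\leq|P|-9k^2\eta,$$
contradicting (\ref{e:T}).
\end{proof}

Fix $v\in A$. By (B1) and (B2), $|B(v)|\leq\mu(v)\rho$, so $\alpha(P)=\mu(v)$. We next find a colour $i$ and a set $X'$ which satisfies (C2) and has $|X'|\geq\max\{c_i,\rho\}-4\eta$.

\medskip\noindent
{\bf Case 1: $\Omega(v)=\emptyset$.} Here $\alpha(P)=1$. So $\Omega$ is empty throughout $P$, and every pair in $P$ is an edge of $H\cup J$. We may take $i=0$ and $X'=P$.

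\medskip\noindent
{\bf Case 2: $\Omega(v)=\{i\}$ and $w_0(v)=0$.} Let $K$ be the $i$-piece of $v$, let $K_0$ be its red piece and let $Z=B_0(v)\setminus B_i(v)$. Since $|B(v)|\geq b+a/2-\eta$, we have
$$|B_i(v)|\geq b-\eta,\qquad|Z|\geq a/2-\eta.$$
Since $\alpha(P)=2$, every $u\in B_i(v)$ has $\Omega(u)=\{i\}$ and $P\subseteq N[u]$.

The piece $K$ has at most $\eta$ hubs. Indeed, if it has any, then $w_i(v)\leq1$, so $x+y\geq b-\eta$ while $2x+y\leq b$.

Let $u\in B_i(v)$ be a non-hub of $K$. By (B2), $|B_i(u)\cap Z|\leq\eta$. If $a>0$, then $|Z|>\eta+\delta$, so $B_0(u)$ meets $Z$ and $u\in K_0$. If $a=0$, then $u\in K_0$ by (S4).

All vertices of $Z$ have red weight $2$, so at most $2\eta$ other vertices of $K_0$ have positive red weight. Hence the set $X'$ of vertices of $B_i(v)\cap K_0$ with red weight $0$ has size at least $b-4\eta$. Every pair in $X'$ is an edge of $H\cup J$, and none is a red edge of $H$. So (C2) holds.

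\medskip
In both cases, each vertex of $X'$ is joined in colour $i$ of $H$ to at least
$$|X'|-\delta>\tfrac12\max\{|X'|,c_i\}$$
vertices of $X'$. Thus $X'$ lies in a single $i$-piece and, by (B1), has no vertex of weight $0$ there. Consequently, at most $c_i-|X'|\leq4\eta$ of its vertices have weight $2$.

Let $X=\{u\in X':w_i(u)=1\}$. Then $|X|\geq\max\{c_i,\rho\}-8\eta$, so (C1) and (C2) hold. The set $X$ and its neighbours in colour $i$ of $H$ all have positive weight in one $i$-piece, so they number at most $c_i$. In Case 2, its red neighbours in $H$ have weight $2$ in $K_0$, so they number at most $a/2$. Thus $|N_H[X]|$ is at most $a\leq\rho$ in Case 1 and at most $b+a/2=2\rho$ in Case 2. This is (C3), and Theorem F follows.\qed

\section{Proof of the main result -- Setup}

Let $N=hr/2+1$, and suppose that $G$ is a coloured complete graph on $N$ vertices with no forbidden cycle. Write $G_i$ for its spanning subgraph of colour $i$. Put
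$$t=20h,\qquad\eps=t^{-20},\qquad b=m+6\eps N.$$
Then $N\geq r+1\geq\max\{n,m_1\}\geq\eps^{-40}$. As $h\geq2^k$, we also have $k+1\leq h$ and $k^2\leq2h$.

Apply Lemma~\ref{l:dec} to $G_0$ with $L=n$, and to each other $G_i$ with $L=m_i$. Let $J$ consist of the deleted edges, of which there are at most $t^{-19}N^2$.

For $i\geq1$, the $i$-pieces are the remaining components of colour $i$ which contain an edge that is not $m_i$-elastic in $G_i$. Each has a cover $w_i$ of weight at most $b$. No red edge is $n$-elastic in $G_0$, since there is no red $C_n$. So every remaining red component has a cover of weight at most $n+4\eps N$. Our treatment of red depends on the size of $n$.
\begin{itemize}
\item If $n>t^{-7}N$, let $a=n+4\eps N$ and $\delta=t^{-9}N$. The red pieces are these components, weighted by their covers.
\item If $n\leq t^{-7}N$, let $a=0$ and $\delta=t^{-3}N$. The covers show that at most $(n+4\eps N)N/2$ red edges remain. Add them all to $J$, so that $e(J)\leq t^{-7}N^2$. Take the whole vertex set as the only red piece, with $w_0=0$.
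\end{itemize}
In both cases, $b\geq\frac32a$ and $e(J)\leq\delta^2/4$.

Let $H$ consist of the edges outside $J$ which lie in a piece of their own colour. Let $V$ be the set of vertices of degree at most $\delta/2$ in $J$, so that $|V|\geq N-\delta$. Restricting everything to $V$ gives an $(a,b,\delta)$-system with the following property.
\begin{itemize}
\item[(E)] If $u,v\in V$ and the edge $uv$ is not in $H\cup J$, then its colour $i$ lies outside $\{0\}\cup\Omega(u)\cup\Omega(v)$, and it is $m_i$-elastic in $G_i$.
\end{itemize}

Let $\eta=(h+2)\delta$. Then $100k^2\eta\leq t^2\delta$, which is less than $a$ when $a>0$. Also $N\leq hm\leq2h\rho$, so $\rho\geq10N/t\geq10t^2\delta\geq1000k^2\eta$. Thus Theorem F applies. Finally, $2\rho\leq r+2+8\eps N$ gives $h\rho\leq N+\delta$, and so
\begin{equation}\label{e:V}
|V|\geq h\rho-2\delta.
\end{equation}

\section{Proof of the main result -- Part I -- Finding the cores}

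\begin{claim}\label{c:temp}
Every independent set $I\subseteq V$ has $\sum_{v\in I}\mu(v)\leq h$. The inequality is strict if some vertex $z\in V(G)\setminus I$ is joined to each $v\in I$ in a colour outside $\{0\}\cup\Omega(v)$.
\end{claim}

\begin{proof}
Let $I'=I$ for the first assertion. For the second, let $I'=I\cup\{z\}$ and, in this proof only, treat $\Omega(z)$ as empty. Suppose that $\sum_{v\in I'}\mu(v)>h$. By passing to a subset, we may assume that $|I'|\leq h+1$. By (E), $G[I']$ has no red edge.

Suppose that $G[I']$ has an odd cycle of colour $i$ and length $\ell\leq m_i$. One of its edges has both ends in $I$, and so is $m_i$-elastic. Replacing that edge by a path of length $m_i-\ell+1$ which avoids the rest of the cycle gives a forbidden $C_{m_i}$. Hence $G[I']$ is a template.

Now replace each $v\in I'$ by a copy of $\{0,1\}^{\Omega(v)}$, colouring each pair in this copy by a coordinate in which it differs. If $i\in\Omega(v)$, then colour $i$ is bipartite on this copy, and no edge of colour $i$ leaves it. All other edges of colour $i$ come from $G[I']$. We therefore obtain a template on more than $h$ vertices, a contradiction.
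\end{proof}

Let $X_1,\dots,X_p$ be a maximal family of disjoint cores with no edges of $H$ between them, and let $W=V\setminus\bigcup_jN_H[X_j]$.

\begin{claim}\label{c:ext}
Given sets $X_j'\subseteq X_j$ with $|X_j'|\geq|X_j|/10$, any independent subset of $W$, possibly empty, can be extended to an independent set by adding one vertex from each $X_j'$.
\end{claim}

\begin{proof}
Choose the vertices in turn. Only edges of $J$ need to be avoided. By Claim~\ref{c:temp}, the current set has at most $h$ vertices, so it excludes at most $h\delta<|X_j|/10$ candidates.
\end{proof}

Let $h^*=h-\sum_j\mu_{X_j}$. The two claims give $0\leq\alpha(W)\leq h^*$. By (C3) and (\ref{e:V}),
$$|W|\geq h^*\rho-2\delta\geq h^*(\rho+\delta)-\eta.$$
If $h^*\geq1$, then $W$ is non-empty and Theorem F gives a core in $W$, contrary to maximality. Hence
\begin{equation}\label{e:sum}
\sum_j\mu_{X_j}=h.
\end{equation}

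\section{Proof of the main result -- Part II -- Counting the vertices}

Call a colour \emph{foreign} to a core if it is neither red nor the colour of that core. Let $Z_j$ be the set of vertices of $G$ joined in foreign colours to fewer than $|X_j|/10$ vertices of $X_j$.

Every vertex $z$ of $G$ lies in some $Z_j$. Otherwise, apply Claim~\ref{c:ext} with $X_j'$ the set of vertices of $X_j$ joined to $z$ in foreign colours. By (\ref{e:sum}), the resulting independent set contradicts the strict inequality in Claim~\ref{c:temp}.

\begin{claim}\label{c:count}
For every $j$, we have $|Z_j|\leq\mu_{X_j}r/2$.
\end{claim}

\begin{proof}
Let $X=X_j$ have colour $i$. By (C2), $G_i[X]$ has minimum degree at least $|X|-\delta\geq0.99|X|$.

Suppose that $i=0$. Then $H$ has red edges, so $a>0$, $n\geq4$ and $|X|\geq0.99a\geq0.99n$. Every vertex of $Z_j$ has at least $0.9|X|-1$ red neighbours in $X$. Lemma~\ref{l:abs} gives $|Z_j|\leq n-1\leq r/2$.

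Suppose that $i\geq1$, so that $|X|\geq0.99m$. By Lemma~\ref{l:abs}, at most $m_i-1\leq m-1$ vertices have at least $|X|/10$ neighbours of colour $i$ in $X$. These include all of $X$.

Each other vertex of $Z_j$ lies outside $X$ and has at least $0.8|X|$ red neighbours in $X$. Any two of them therefore have at least $0.6|X|\geq n/2$ common red neighbours in $X$. If there were $n/2$ such vertices, we could order them cyclically and link consecutive ones through distinct vertices of $X$, obtaining a red $C_n$. (For $n=2$, one such vertex already gives a red edge.) Thus $|Z_j|\leq(m-1)+(n/2-1)=r$.
\end{proof}

By Claim~\ref{c:count} and (\ref{e:sum}), we have $N\leq\sum_j|Z_j|\leq hr/2$. This contradiction proves Theorem~E.\qed

\section{Conclusions}

For any fixed number of colours, Theorem E reduces the Ramsey problem for cycles with at most one even length to finding $h$, apart from finitely many cases. The appearance of $h$ cannot be avoided: when every $m_i$ equals $3$, the number $h+1$ is the $k$-colour Ramsey number of the triangle.

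We have not settled the finitely many remaining cases, even for three colours. Some hypothesis is needed, since $R(C_4,C_3,C_3)=17$ (see~\cite{Rad}) while the formula gives $16$. We have not tried to optimise the exponent $800$, and reaching small lengths would require different arguments. It is natural to ask whether $(4,3,3)$ is the only exception for one even and two odd cycles.

\end{document}
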